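# A short proof of the smoothness criterion for freely braided Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Losonczy determined which freely braided elements $w$ of a simply laced Weyl group index smooth Schubert varieties $X_w$. We give a short, self-contained proof of their criterion. The main step shows that every inversion triple of a freely braided element is contractible. Neither the Carrell–Peterson criterion nor Peterson's theorem on rational smoothness is needed.

## Introduction

Freely braided elements were introduced by Green and Losonczy [9] as a generalization of fully commutative elements. Each long braid move between reduced expressions for $w$ acts on three roots, called a contractible triple, and $w$ is freely braided when no two such triples meet. Write $N(w)$ for the number of contractible triples. The main theorem of [11] states that, for freely braided $w$ in a simply laced Weyl group, the Schubert variety $X_w$ is smooth exactly when $w$ involves $\ell(w)-N(w)$ distinct generators.

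This paper gives a simpler proof of that theorem. The case $N(w)=0$ is due to Fan [6]. Losonczy [13] later obtained a smoothness criterion for the larger class of maximally clustered elements (we rely on [8] for an account of that paper). The proof in [11] has two substantial parts. For necessity, an extremal argument with several cases shows that the highest root of an inversion triple is also the highest root of a contractible one, and a deletion theorem is deduced from this. For sufficiency, an induction based on the structure theory of [10] shows that the Poincaré polynomial is symmetric. Smoothness then follows from the Carrell–Peterson criterion [2] and Peterson's theorem that rationally smooth Schubert varieties of simply laced type are smooth [3].

We replace the extremal argument with a stronger statement that is easier to prove: all inversion triples of a freely braided element are contractible (Proposition 2.1). In a shortest counterexample, every root sequence would have the same first term and the same last term, and one subtraction of roots then gives a contradiction. We have not found this proposition in the literature. For sufficiency, we obtain smoothness directly from the multiplication map of two parabolic subgroups.

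The remaining ingredients are known, and we prove each in a few lines. The idea of comparing the numbers of elements of length $1$ and $\ell(w)-1$ below $w$ comes from [6, 11]. Lemma 2.2 is the simply laced case of a length formula; see Denoncourt [4, Chapter 5], and Enomoto [5, §2] for the resulting description of Bruhat covers. Lemma 2.4 and its proof come from [9, §4.2]. Lemma 3.1 is an elementary instance of the fibre bundle structures studied by Richmond and Slofstra [14].

## 1. Preliminaries

Let $W$ be the Weyl group of a finite simply laced root system $\Phi$, with simple roots $\alpha_i$ and simple reflections $s_i$ ($i\in I$). We scale the inner product so that $(\alpha,\alpha)=2$ for every root, and write $s_\alpha$ for the reflection in $\alpha$. For roots $\alpha\ne\pm\beta$ we have $(\alpha,\beta)\in\{0,\pm1\}$, and $\alpha+\beta$ is a root if and only if $(\alpha,\beta)=-1$. General references are [1, 12].

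The *inversions* of $w\in W$ are the elements of $\Phi(w)=\{\alpha>0: w\alpha<0\}$. A reduced expression $w=s_{i_n}\cdots s_{i_2}s_{i_1}$ lists them without repetition in its *root sequence*
$$(r_1,\dots,r_n),\qquad r_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}).$$
The roots that occur first in some root sequence for $w$ are exactly the simple roots in $\Phi(w)$. The *support* $\operatorname{supp}(w)$ is the set of indices occurring in a reduced expression for $w$.

An *inversion triple*, or simply a *triple*, of $w$ is a subset $\{\alpha,\alpha+\beta,\beta\}$ of $\Phi(w)$. We call $\alpha+\beta$ its *highest root*, and $\alpha,\beta$ its *summands*. Two inversions with negative inner product are the summands of a triple. Two distinct roots lie in at most one triple, since a triple consists of all the positive roots in a plane.

A triple is *contractible* if its elements are consecutive in some root sequence for $w$, and $N(w)$ denotes the number of contractible triples. The element $w$ is *freely braided* if its contractible triples are pairwise disjoint.

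We need three basic facts about root sequences (compare [9, §§2–3]).

**(A)** *The highest root of a triple lies between its summands in every root sequence.*

Indeed, each initial segment of a root sequence is an inversion set. So it contains $\alpha+\beta$ if it contains both $\alpha$ and $\beta$, and it contains $\alpha$ or $\beta$ if it contains $\alpha+\beta$.

**(B)** *Two consecutive terms are orthogonal exactly when the corresponding generators commute, and the short braid move interchanges these terms. Three consecutive terms form a triple exactly when the corresponding generators are $s_is_js_i$, and the long braid move interchanges the two summands. In both cases the other terms stay in place.*

To see this, write $i,j,l$ for $i_k,i_{k+1},i_{k+2}$. The element $s_{i_k}\cdots s_{i_1}$ sends $r_k,r_{k+1},r_{k+2}$ to $-\alpha_i,\alpha_j,s_j\alpha_l$. Thus $r_k\perp r_{k+1}$ means $\alpha_i\perp\alpha_j$, and $r_{k+1}=r_k+r_{k+2}$ means $s_j\alpha_l=\alpha_i+\alpha_j$, that is, $l=i$. The effect of the moves can be read off from the definition of the $r_k$.

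In particular, *a summand of a contractible triple cannot have the same position in all root sequences.*

**(C)** *Two non-orthogonal inversions that lie in no common contractible triple occur in the same order in every root sequence.*

This follows from (B) and the Matsumoto–Tits theorem, which says that any two reduced expressions for $w$ are connected by braid moves [1, Theorem 3.3.1].

## 2. A contractibility property of freely braided elements

**Proposition 2.1.** *If $w\in W$ is freely braided, then every inversion triple of $w$ is contractible.*

*Note.* In type $A$ the conclusion holds for all $w$, as is shown in [9, Proposition 5.1.1] by another induction on length. It fails for an element of type $D_4$ that is not freely braided [9, Example 2.2.3]. The case $N(w)=0$ is due to Fan and Stembridge [7, Theorem 2.4].

*Proof.* We use induction on $\ell(w)$. Let $w=s_j\cdots s_i$ be a reduced expression with root sequence $(r_1,\dots,r_n)$. Any root sequence for $s_jw$ becomes one for $w$ when we append $r_n$. Any root sequence for $ws_i$ becomes one for $w$ when we apply $s_i$ and prefix $r_1$. Both operations preserve contractible triples, so $s_jw$ and $ws_i$ are freely braided. The inductive hypothesis therefore gives:

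$(*)$ *A triple of $w$ that omits the first or the last term of some root sequence is contractible.*

Suppose that $T=\{\alpha,\gamma,\beta\}$, with $\gamma=\alpha+\beta$, is a triple that is not contractible. By $(*)$ and (A), the first and last terms of every root sequence are $\alpha$ and $\beta$. By (C), their order never changes, so we may assume that every root sequence begins with $\alpha$ and ends with $\beta$. In particular, $\alpha$ is the only simple root in $\Phi(w)$.

Every triple other than $T$ omits $\alpha$ or $\beta$, and so is contractible by $(*)$. Such a triple cannot contain $\beta$, by (A) and (B), because $\beta$ is always last. Hence $T$ is the only triple containing $\beta$, and
$$(\delta,\beta)\ge0\quad\text{for all }\delta\in\Phi(w)\setminus\{\alpha\}.\tag{1}$$

Now let $\delta$ be the second term of any root sequence. Then $\delta=s_\alpha\sigma$ for a simple root $\sigma\ne\alpha$. Since $\sigma\notin\Phi(w)$, we have $\delta\neq\sigma$, so $(\sigma,\alpha)=-1$ and $\delta=\alpha+\sigma$. By (1),
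$$(\sigma,\beta)=(\delta,\beta)+1\ge1 .$$
As $\sigma$ is simple and differs from $\beta$, it follows that $\varepsilon=s_\sigma\beta=\beta-\sigma$ is a positive root. It is an inversion, because $w\beta<0$ and $w\sigma>0$. Thus $T'=\{\delta,\gamma,\varepsilon\}$ is a triple with highest root $\delta+\varepsilon=\gamma$, and
$$(\delta,\alpha)=1,\qquad(\varepsilon,\alpha)=0.\tag{2}$$

By (2), $\alpha$ is not a summand of $T'$, so $T'\ne T$ and $T'$ is contractible. Since $w$ is freely braided, $T'$ is the only contractible triple containing $\gamma$. It therefore does not depend on the root sequence chosen, and by (2) neither does $\delta$. So the summand $\delta$ of $T'$ is second in every root sequence, contradicting (B). ∎

**Lemma 2.2.** *Let $w\in W$ and $\gamma\in\Phi(w)$. If $d$ is the number of triples of $w$ with highest root $\gamma$, then $\ell(ws_\gamma)=\ell(w)-1-2d$.*

*Proof.* We compare the inversions of $w$ and $ws_\gamma$. The reflection $s_\gamma$ permutes the positive roots that it keeps positive, so the two elements have equally many inversions among these. The root $\gamma$ is an inversion of $w$ but not of $ws_\gamma$.

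The remaining positive roots form the pairs $\{\delta,\delta'\}$ of positive roots with $\delta+\delta'=\gamma$, and for these $ws_\gamma\delta=-w\delta'$. A pair containing $k$ inversions of $w$ thus contains $2-k$ inversions of $ws_\gamma$. We have $k\ge1$ because $w\gamma<0$, and $k=2$ for exactly $d$ pairs. ∎

**Corollary 2.3.** *If $w$ is freely braided, then exactly $\ell(w)-N(w)$ elements of length $\ell(w)-1$ lie below $w$ in the Bruhat order.*

*Proof.* These elements are the $ws_\gamma$, with $\gamma\in\Phi(w)$, that have length $\ell(w)-1$. By Lemma 2.2, they correspond bijectively to the inversions that are not the highest root of any triple. By Proposition 2.1, there are $N(w)$ triples in all, and they are pairwise disjoint. ∎

By a *block* we mean either a generator $s_i$ or an element $s_is_js_i$ of length $3$.

**Lemma 2.4.** *If $w$ is freely braided, then $w=b_1\cdots b_m$ for some blocks $b_k$ whose lengths sum to $\ell(w)$ and of which exactly $N(w)$ have length $3$.*

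*Proof.* By (B), it suffices to find a root sequence in which all the contractible triples are consecutive. Take any root sequence, and let $T=\{\alpha,\gamma,\beta\}$ be a contractible triple occurring in this order.

Suppose that a root $\delta$ strictly between $\alpha$ and $\gamma$ is not orthogonal to $\alpha$. Since $\alpha=\gamma-\beta$, there is also some $\eta\in\{\gamma,\beta\}$ not orthogonal to $\delta$. No contractible triple other than $T$ contains $\alpha$ or $\eta$, so by (C), $\delta$ lies between $\alpha$ and $\eta$ in every root sequence. This contradicts the contractibility of $T$.

Hence short braid moves bring $\alpha$ next to $\gamma$, and by symmetry they do the same for $\beta$. Any triple disjoint from $T$ that was consecutive remains so. We may therefore treat the contractible triples one at a time. ∎

## 3. Application to Schubert varieties

Let $G$ be a semisimple simply connected complex algebraic group with root system $\Phi$, and let $B$ be the Borel subgroup corresponding to the positive roots. For $J\subseteq I$, let $P_J\supseteq B$ be the standard parabolic subgroup. Put $G_w=\overline{BwB}$, so that the Schubert variety is $X_w=G_w/B$. Since $G_w\to X_w$ is a locally trivial $B$-bundle, $X_w$ is smooth if and only if $G_w$ is.

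We use the following standard facts (see [15, Chapter 8]):

- $P_J\cap P_K=P_{J\cap K}$ and $P_\emptyset=B$.
- $G_w=P_{\{i_n\}}\cdots P_{\{i_1\}}$ for any reduced expression $w=s_{i_n}\cdots s_{i_1}$.
- $X_w$ is an irreducible projective variety, and is the disjoint union of affine cells of dimension $\ell(v)$, one for each $v\le w$ in the Bruhat order.

**Lemma 3.1.** *Suppose that $u,v\in W$ have disjoint supports and $\ell(uv)=\ell(u)+\ell(v)$. If $X_u$ and $X_v$ are smooth, then so is $X_{uv}$.*

*Proof.* Put $P=P_{\operatorname{supp}(u)}$ and $Q=P_{\operatorname{supp}(v)}$. Then $G_u\subseteq P$, $G_v\subseteq Q$ and $G_uG_v=G_{uv}$. The set $PQ$ is an orbit of $P\times Q$ acting on $G$ by left and right multiplication. Orbit maps are smooth in characteristic zero, so multiplication $\mu:P\times Q\to PQ$ is a smooth surjective morphism.

Since $P\cap Q=B$, the fibres of $\mu$ are the sets $\{(pb,b^{-1}q):b\in B\}$. Thus $G_u\times G_v$ is a union of fibres, and so equals $\mu^{-1}(G_{uv})$. (This preimage is reduced, because $\mu$ is smooth.) Hence $G_u\times G_v\to G_{uv}$ is a smooth surjection from a smooth variety, and $G_{uv}$ is smooth. ∎

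Following [11], we call a freely braided element $w$ *content maximal* if $\#\operatorname{supp}(w)=\ell(w)-N(w)$.

**Theorem 3.2** (Green–Losonczy). *For freely braided $w\in W$, the variety $X_w$ is smooth precisely when $w$ is content maximal.*

*Proof.* Suppose that $X_w$ is smooth. Its $2k$-th Betti number counts the elements $v\le w$ of length $k$. By Poincaré duality, there are as many such elements of length $1$ as of length $\ell(w)-1$. The first number is $\#\operatorname{supp}(w)$, and the second is $\ell(w)-N(w)$ by Corollary 2.3.

Conversely, suppose that $w$ is content maximal, and write $w=b_1\cdots b_m$ as in Lemma 2.4. A block of length $3$ involves two generators, so
$$\sum_{k=1}^m\#\operatorname{supp}(b_k)=\ell(w)-N(w)=\#\operatorname{supp}(w).$$
The supports of the blocks are therefore pairwise disjoint. Each $b_k$ is the longest element of a parabolic subgroup of type $A_1$ or $A_2$, so $X_{b_k}=P_{\operatorname{supp}(b_k)}/B$ is smooth. Repeated use of Lemma 3.1 shows that $X_w$ is smooth. ∎

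**Remark 3.3.** Proposition 2.1 also shows that free braidedness can be tested without reference to reduced expressions: $w$ is freely braided if and only if all of its inversion triples are pairwise disjoint. In that case $N(w)$ is simply the number of inversion triples, so both the hypothesis and the criterion of Theorem 3.2 can be read off from $\Phi(w)$.
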